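\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{problem*}{Problem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Denseness of the logarithm of the zeta-function]
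{On the denseness of the logarithm and the powers of the Riemann zeta-function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an old question whether the values of $\log\zeta(1/2+it)$, or of $\zeta(1/2+it)$, are dense in the complex plane.
Under the Riemann Hypothesis, we prove that $\log\zeta(1/2+it)$ comes within an absolute constant of every complex number,
and that the closure of its values contains a family of horizontal lines with bounded gaps.
We deduce that the values of $\zeta(1/2+it)^{\kappa}$ are dense for all but countably many real $\kappa$,
even jointly with the iterated integrals of $\log\zeta$.
We also show that $\log\zeta$ follows any given Lipschitz path, with a bounded error,
on a horizontal segment which ends on the critical line.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main theorem}}

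This paper is concerned with the set of values which the logarithm of the Riemann zeta-function takes on the critical line.
We assume the Riemann Hypothesis throughout.
Thus $\log\zeta(s)$, $s=\s+it$, denotes the holomorphic branch in $\s>1/2$, $t>0$ which tends to $0$ as $\s\to+\infty$,
extended continuously to the points of the critical line that are not zeros.
For real $\kappa$ we put $\zeta(s)^{\kappa}=\exp(\kappa\log\zeta(s))$.
Following Inoue \cite{In}, we put $\eta_0=\log\zeta$ and, for $l\ge1$,
\[
\eta_l(\tfrac12+it)=\int_0^t\eta_{l-1}(\tfrac12+it')\,dt'
+\frac{i^l}{(l-1)!}\int_0^\infty a^{l-1}\log\zeta(\tfrac12+a+i0)\,da .
\]
By \cite[Lemma 1]{In}, the Riemann Hypothesis gives
\begin{equation}\label{eta}
\eta_l(\tfrac12+it)=\frac{i^l}{(l-1)!}\int_0^\infty a^{l-1}\log\zeta(\tfrac12+a+it)\,da\qquad(t>0).
\end{equation}

For fixed $1/2<\s\le1$, Bohr and Courant \cite{BC} proved that the values $\zeta(\s+it)$ are dense in $\CC$,
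and Bohr \cite{Bo} proved the same for $\log\zeta(\s+it)$.
For fixed $\s<1/2$ the values $\zeta(\s+it)$ are not dense, by a result of Garunk\v{s}tis and Steuding \cite{GS}.
The remaining line is the subject of the following question, which is Problem 1 of \cite{In}.

\begin{problem*}
Are the values of $\log\zeta(1/2+it)$ dense in $\CC$?
\end{problem*}

This is open (see \cite{Mi} for a recent mention).
Kowalski and Nikeghbali \cite{KN} showed that a positive answer follows from a quantitative form of the moment conjectures of random matrix theory.
Endo and Inoue \cite{EI} proved that $\eta_l(1/2+it)$ is dense for every $l\ge1$.
The difficulty in the case $l=0$ comes from the zeros near $1/2+it$, whose contribution is no longer damped by an integration.
Selberg's central limit theorem describes $\log\zeta(1/2+it)$, $T\le t\le 2T$, on the scale $\sqrt{\log\log T}$,
and the $\Omega$-theorems \cite{Mo,So,BS} work on a still coarser scale.
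Our main theorem works on a bounded scale.

\begin{notations*}
The nontrivial zeros of $\zeta(s)$ are written as $\rho=1/2+i\gamma$ and are counted with multiplicity. We call $\gamma$ an ordinate.
The letter $p$ denotes a prime, and $\Lam$ is the von Mangoldt function.
Implied constants are absolute unless a subscript shows a dependence.
\end{notations*}

\begin{remark}
In November 2026, Alp\"oge announced a proof of the Riemann Hypothesis together with a formalization in Lean; see the account \cite{AC}.
We use nothing from that work except its statement, and we keep the hypothesis visible in our theorems.
Combined with that work, they are unconditional.
\end{remark}

\begin{theorem}\label{main}
Assume the Riemann Hypothesis. There are absolute constants $c>0$ and $C\ge1$ with the following property.
Let $T$ be large, and let $z$ be any complex number with
\[
|z|\le c\sqrt{\frac{\log T}{\log\log T}} .
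\]
Then there are a real number $y$ and an interval $I=[t_1,\gamma)\subset[T,2T]$,
which contains no ordinate and ends at an ordinate $\gamma$, such that
\begin{equation}\label{m1}
|\log\zeta(\tfrac12+it_1)-z|\le C,\qquad |y-\Im z|\le C,
\end{equation}
and
\begin{equation}\label{m2}
|\Im\log\zeta(\tfrac12+it)-y|\le C\min\bigl\{1,\ |\zeta(\tfrac12+it)e^{-z}|^{c}\bigr\}\qquad(t\in I).
\end{equation}
Moreover, let $z\in\CC$, $m\ge1$, $(w_1,\dots,w_m)\in\CC^m$ and $\e>0$ be fixed, and let $T$ be large in terms of them.
Then, with the same $c$ and $C$, we can also require that
\begin{equation}\label{m3}
|\eta_l(\tfrac12+it)-w_l|<\e\qquad(t\in I,\ 1\le l\le m).
\end{equation}
\end{theorem}

By \eqref{m1}, every closed disc of radius $C$ contains a value of $\log\zeta(1/2+it)$.
So the Problem has a positive answer up to an absolute constant.
The range of $z$ has the same order as Soundararajan's lower bound \cite{So} for the maximum of $\log|\zeta(1/2+it)|$ on $[T,2T]$.
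(Bondarenko and Seip \cite{BS} find larger values on longer intervals.)
Estimate \eqref{m2} says that the curve then runs to $-\infty$ along a horizontal line, which it approaches exponentially fast.
This is what leads to exact denseness statements in the next section.

\begin{remark}
We do not solve the Problem itself.
The constant $C$ comes from the primes of size $T^{\theta}$ and from the nearby zeros, and our method does not make it arbitrarily small.
\end{remark}

The proof is a variant of the resonance method of \cite{So}.
The usual resonator is a sum over integers, and it moves the mean of the sum over primes which approximates $\log\zeta$.
Our resonator is a sum over rational numbers, and it is an approximate eigenvector of that prime sum.
It brings the variance down from $\log\log T$ to $O(1)$.
The main tool is Proposition \ref{transfer}, which turns any function of small energy on the torus of the primes into such a resonator.

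\section{\textbf{Applications of the main theorem and of its method}}

We give three applications, which concern
\begin{itemize}
\item[1.] the closure of the curve $\log\zeta(1/2+it)$,
\item[2.] Ramachandra's conjecture for the powers of $\zeta(1/2+it)$,
\item[3.] the behaviour of $\log\zeta(s)$ on horizontal segments.
\end{itemize}

\subsection{\textbf{Lines in the closure of the curve $\log\zeta(1/2+it)$}}
\mbox{}

For $m\ge0$ and $w\in\CC^m$, let $Y(w)$ be the set of real $y$ such that the whole line $(\RR+iy)\times\{w\}$ lies in the closure of
\[
\bigl\{\bigl(\log\zeta(\tfrac12+it),\eta_1(\tfrac12+it),\dots,\eta_m(\tfrac12+it)\bigr)\bigr\}\subset\CC^{m+1}.
\]
Here and below, $t$ runs over the positive numbers which are not ordinates.

\begin{corollary}\label{lines}
Assume the Riemann Hypothesis. For every $m\ge0$ and $w\in\CC^m$, the set $Y(w)$ meets every closed interval of length $2C$.
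In particular, the closure of the values of $\log\zeta(1/2+it)$ contains a horizontal line in every closed horizontal strip of width $2C$.
\end{corollary}

To see this, let $y_0\in\RR$, and apply Theorem \ref{main} with $z=n+iy_0$ and $\e=1/n$ for $n=1,2,\dots$.
We get intervals $I_n$ and numbers $y_n$ with $|y_n-y_0|\le C$. Let $y$ be a limit point of the $y_n$, and let $x\in\RR$.
On $I_n$ the continuous function $\log|\zeta(1/2+it)|$ starts at a value $\ge n-C$ and tends to $-\infty$.
Hence, for large $n$, it equals $x$ at some point of $I_n$.
At this point $\log\zeta(1/2+it)=x+iy_n+O(e^{c(x-n)})$ by \eqref{m2}, and \eqref{m3} holds. Therefore $y\in Y(w)$.

\subsection{\textbf{On the denseness of the powers of $\zeta(1/2+it)$}}
\mbox{}

A positive answer to the Problem would imply the following well known conjecture (see \cite{Ch}).

\begin{conjecture*}[Ramachandra]
The values of $\zeta(1/2+it)$ are dense in $\CC$.
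\end{conjecture*}

Kalpokas, Korolev and Steuding \cite{KKS} showed that $\zeta(1/2+it)$ takes arbitrarily large positive and negative values,
and Christ \cite{Ch} studied the question on curves which approach the critical line.
We stay on the line, and prove the analogue of the conjecture for all but countably many powers of $\zeta$.

\begin{theorem}\label{powers}
Assume the Riemann Hypothesis. There is a countable set $\mathscr K\subset\RR$ such that, for every real $\kappa\notin\mathscr K$,
the values of $\zeta(1/2+it)^{\kappa}$ are dense in $\CC$.
More generally, for such $\kappa$ and every $m\ge0$, the set
\begin{equation}\label{joint}
\bigl\{\bigl(\zeta(\tfrac12+it)^{\kappa},\eta_1(\tfrac12+it),\dots,\eta_m(\tfrac12+it)\bigr)\bigr\}
\end{equation}
is dense in $\CC^{m+1}$.
In fact, if $U\subset\CC^{m+1}$ is open and nonempty, then any interval of length one contains only $O_U(1)$ numbers $\kappa$
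for which the set \eqref{joint} misses $U$.
\end{theorem}

Thus $\log\zeta(1/2+it)$ is dense in the cylinder $\CC/i\tau\ZZ$ for all but countably many $\tau>0$.
Ramachandra's conjecture is the case $\tau=2\pi$.
Theorem \ref{powers} contains the denseness of each $\eta_l(1/2+it)$, $l\ge1$, from \cite{EI}.

\begin{remark}
We cannot decide whether $1\in\mathscr K$.
However, if $\zeta(1/2+it)$ misses some disc, then the exponent $1$ is an isolated exception:
the disc is met by $\zeta(1/2+it)^{\kappa}$ for every $\kappa\ne1$ close enough to $1$.
The number $y$ of Theorem \ref{main} is congruent to $-\vartheta(\gamma)$ modulo $\pi$, where $\vartheta$ is the Riemann--Siegel function.
So the case $\kappa=1$ leads to the unsolved question of the distribution of the zeros relative to the Gram points; see \cite{AR}.
\end{remark}

\subsection{\textbf{The logarithm of $\zeta(s)$ on horizontal segments}}
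\mbox{}

Contour integration often requires a horizontal segment on which $\log\zeta(s)$ is not too large.
Classical results of this kind are \cite[Theorems 9.7 and 14.16]{Ti}.
Ramachandra and Sankaranarayanan \cite{RS} found $t\in[T,T+T^{1/3}]$ with $-\log|\zeta(\s+it)|\le O((\log\log T)^2)$ for all $1/2\le\s\le2$.
For a typical $t\in[T,2T]$, the function $\log\zeta(\s+it)$ behaves like a Brownian motion in the variable
\[
u_T(\s)=\min\Bigl\{\log\frac1{\s-1/2},\ \log\log T\Bigr\},\qquad u_T(1/2)=\log\log T;
\]
see Vassaux \cite{Va}. In particular, it typically reaches the size $\sqrt{\log\log T}$.
We show that every Lipschitz path occurs with a bounded error.
This may be viewed as a coarse form of Voronin's universality theorem \cite{Vo} which reaches the critical line.

\begin{theorem}\label{path}
Assume the Riemann Hypothesis, and let $T$ be large.
Let $\phi:[0,\infty)\to\CC$ be any function with $\phi(0)=0$ and $|\phi(u)-\phi(u')|\le|u-u'|$.
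Then there is $t\in[T,2T]$ such that
\[
\log\zeta(\s+it)=\phi(u_T(\s))+O(1)\qquad(1/2\le\s\le3/2),
\]
with an absolute implied constant.
In particular, there is $t\in[T,2T]$ such that $|\zeta(\s+it)|\asymp1$ for all $\s\ge1/2$.
\end{theorem}

\section{\textbf{Proof of Theorem \ref{main}}}

From now on $T$ is large, and
\[
X=T^{1/20},\qquad \delta=\frac1{\log X},\qquad \s_1=\frac12+\delta .
\]
Let $\Omega$ be the torus of all $\om=(\om(p))_{p\le X^2}$ with $|\om(p)|=1$.
It carries the Haar probability measure $d\om$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.
For a rational number $r=\prod_{p\le X^2}p^{v_p(r)}$ we put
\[
\om(r)=\prod_p\om(p)^{v_p(r)},\qquad h(r)=\sum_p|v_p(r)|\log p .
\]
Functions on $\Omega$ have Fourier expansions $g=\sum_r\hat g(r)\om(r)$.
We write $\om_t=(p^{-it})_p$, so that $\om_t(r)=r^{-it}$.

Let $\partial_p$ be the derivative with respect to $\arg\om(p)$. The \emph{energy} of a smooth function $g$ is
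\begin{equation}\label{energy}
\E(g)=\sum_p\|\partial_pg\|^2\log p=\sum_r|\hat g(r)|^2\sum_pv_p(r)^2\log p\ \ge\ \sum_rh(r)|\hat g(r)|^2 .
\end{equation}
If $g$ is a product of functions of norm one in disjoint sets of variables, then $\|g\|=1$, and $\E(g)$ is the sum of their energies.

A \emph{prime sum} is a function $D(\om)=b(1)+\sum_nb(n)\om(n)$, where $n$ runs over the prime powers $p^\nu\le X^2$, $\nu\ge1$.
For such a $D$ we put
\begin{gather*}
D^*(\om)=\sum_nb(n)(\log n)\om(n),\\
\Delta(D)=\Bigl(\delta\sum_p|b(p)|^2\log p\Bigr)^{1/2}+\delta\sum_{p,\ \nu\ge2}|b(p^\nu)|\log p^\nu .
\end{gather*}
For a measure $\mu$ on $\RR$ we write $\|D\|_\mu^2=\int|D(\om_t)|^2d\mu(t)$.

\begin{proposition}\label{transfer}
Let $g$ be smooth, with $\|g\|=1$ and $\E(g)\le\log X$.
Then there is an absolutely continuous probability measure $\mu$ on $[5T/4,7T/4]$ such that every prime sum $D$ satisfies
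\begin{align}
\|D\|_\mu&\ll\|Dg\|+\Delta(D),\label{ta}\\
\delta\|D^*\|_\mu&\ll\Delta(D).\label{tb}
\end{align}
\end{proposition}

\begin{proof}
Let $\alpha$, $\beta$ be nonnegative sequences supported on $h(r)\le6\log X$, each of $\ell^2$-norm at most one. We claim that
\begin{equation}\label{bil}
\delta\sum_n|b(n)|\log n\sum_r\alpha(r)\beta(rn)\ll\Delta(D).
\end{equation}
The inner sum is at most one, and this settles the terms $n=p^\nu$ with $\nu\ge2$.
For $n=p$ we use the Cauchy--Schwarz inequality in the manner of Conrey, Ghosh and Gonek \cite{CGG}.
At least one of $v_p(r)$, $v_p(rp)$ is nonzero. The pairs with $v_p(r)\ne0$ contribute at most
\begin{multline*}
\delta\Bigl(\sum_r\alpha(r)^2\sum_{p:\,v_p(r)\ne0}\log p\Bigr)^{1/2}
\Bigl(\sum_p|b(p)|^2\log p\sum_r\beta(rp)^2\Bigr)^{1/2}\\
\le\Bigl(6\delta\sum_p|b(p)|^2\log p\Bigr)^{1/2}.
\end{multline*}
The pairs with $v_p(rp)\ne0$ are treated by exchanging the roles of $\alpha$ and $\beta$. This proves \eqref{bil}.

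Put $\psi(r)=\max\{0,1-\delta h(r)/4\}$, and let $\Psi$ be the operator which multiplies the $r$-th Fourier coefficient by $\psi(r)$.
Our resonator is $R=\Psi g$. By \eqref{energy},
\[
1\ge\|R\|\ge\langle\Psi g,g\rangle\ge1-\delta\E(g)/4\ge3/4 .
\]
We have
\[
DR-\Psi(Dg)=\sum_n\sum_rb(n)\bigl(\psi(r)-\psi(rn)\bigr)\hat g(r)\om(rn).
\]
Since $|h(rn)-h(r)|\le\log n\le2\log X$, the difference $\psi(r)-\psi(rn)$ is at most $\delta\log n$ in absolute value,
and it vanishes unless both $h(r)$ and $h(rn)$ are at most $6\log X$.
By \eqref{bil} and duality, $\|DR-\Psi(Dg)\|\ll\Delta(D)$. As $\Psi$ is a contraction, we get
\[
\|DR\|\ll\|Dg\|+\Delta(D).
\]
The Fourier coefficients of $R$, $DR$ and $D^*R$ are supported on $h(r)\le6\log X$.
Hence \eqref{bil} also gives $\delta\|D^*R\|\ll\Delta(D)$.

Distinct $r$, $r'$ with $h(r),h(r')\le6\log X$ satisfy $|\log(r/r')|\ge X^{-12}=T^{-3/5}$.
So, by the mean value theorem of Montgomery and Vaughan \cite{MV}, each $F\in\{R,DR,D^*R\}$ satisfies
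\[
\int_{5T/4}^{7T/4}|F(\om_t)|^2dt=\bigl(T/2+O(T^{3/5})\bigr)\|F\|^2 .
\]
The proposition follows when we take $d\mu$ proportional to $|R(\om_t)|^2dt$.
\end{proof}

We next relate $\log\zeta(s)$ to a prime sum.
Let $\Lam_X(n)=\Lam(n)\min\{1,\delta\log(X^2/n)\}$ for $n\le X^2$, and put
\begin{gather*}
P(\s,\om)=\sum_{2\le n\le X^2}\frac{\Lam_X(n)}{n^{\s}\log n}\om(n),\\
P(\om)=P(\s_1,\om),\qquad K(t)=1+\delta|P^*(\om_t)| .
\end{gather*}
Mertens' estimates give $\Delta(P)\ll1$.
Since $\log T\ll\log X$, Selberg's formula (\cite{Se}; see \cite[\S14.21]{Ti}) states that
\begin{equation}\label{sel}
\frac{\zeta'}{\zeta}(\s+it)=\frac{\partial P}{\partial\s}(\s,\om_t)+O\bigl(\delta^{-1}X^{1/2-\s}K(t)\bigr)
\end{equation}
for $\s\ge\s_1$ and $T\le t\le2T$. By integration, in the same range,
\begin{equation}\label{sel2}
\log\zeta(\s+it)=P(\s,\om_t)+O\bigl(X^{1/2-\s}K(t)\bigr).
\end{equation}
We also use the partial fraction expansion of $\zeta'/\zeta$. Its real part at $\s_1+it$, together with \eqref{sel}, gives
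\begin{equation}\label{zeros}
\sum_\gamma\frac{\delta^2}{\delta^2+(t-\gamma)^2}\ll K(t).
\end{equation}
For points $s$, $s'$ of the rectangle $[1/2,2]\times[T,2T]$ with $|s-s'|\le1$, it gives
\begin{equation}\label{had}
\frac{\zeta'}{\zeta}(s)-\frac{\zeta'}{\zeta}(s')=\sum_\rho\Bigl(\frac1{s-\rho}-\frac1{s'-\rho}\Bigr)+O(1).
\end{equation}

The next lemma keeps the nearby zeros as explicit terms, as is done in \cite[Theorem 1]{In}.
We need it on a small rectangle, with a bound for the derivative of the error.

\begin{lemma}\label{local}
Let $H\ge1$ be fixed, let $T+1\le t_0\le2T-1$, and let $\Z$ be the multiset of zeros with $|\gamma-t_0|\le2H\delta$.
If $1/2\le\s\le\s_1$, $|t-t_0|\le H\delta$ and $\zeta(s)\ne0$, then
\[
\log\zeta(s)=P(\om_{t_0})+\sum_{\rho\in\Z}\log\frac{s-\rho}{\delta}+E(s),
\]
where the logarithms on the right are principal, and
\[
\#\Z+|E(s)|+\delta|E'(s)|\ll_HK(t_0).
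\]
\end{lemma}

\begin{proof}
The bound for $\#\Z$ follows from \eqref{zeros}. Put $s_0=\s_1+it_0$. By \eqref{had},
\[
E'(s)=\frac{\zeta'}{\zeta}(s_0)-\sum_{\rho\in\Z}\frac1{s_0-\rho}+\sum_{\rho\notin\Z}\frac{s_0-s}{(s-\rho)(s_0-\rho)}+O(1).
\]
For $\rho\notin\Z$ we have $|s-\rho||s_0-\rho|\gg\delta^2+(t_0-\gamma)^2$.
So \eqref{sel} and \eqref{zeros} give $E'(s)\ll_HK(t_0)/\delta$.
By \eqref{sel2} we have $E(s_0)\ll_HK(t_0)$, and it remains to integrate from $s_0$ to $s$.
\end{proof}

\begin{lemma}\label{good}
There are absolute constants $H,M\ge1$ with the following property.
Let $\G$ be the set of $t\in[5T/4,7T/4]$ such that $K(t)\le M$ and $[t,t+H\delta]$ contains an ordinate.
Then $\mu(\G)\ge3/4$ for every measure $\mu$ given by Proposition \ref{transfer}.
\end{lemma}

\begin{proof}
The quantity $\Delta(D)$ depends only on the absolute values of the coefficients.
Hence \eqref{tb} shows that $\int K(t+\tau)^2d\mu(t)\ll1$ uniformly in real $\tau$.
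In particular, $\mu(\{K>M\})\le1/8$ if $M$ is large.

Lemma \ref{local} with $H=1$ gives $\Im\log\zeta(1/2+it)=\Im P(\om_t)+O(K(t))$ when $t$ is not an ordinate.
Between consecutive ordinates, the derivative of $\Im\log\zeta(1/2+it)$ is $-\vartheta'(t)\sim-\frac12\log T$, which is less than $-1/\delta$.
So, if $[t,t+H\delta]$ contains no ordinate, then
\begin{equation}\label{nozero}
H\ll|P(\om_{t+H\delta})-P(\om_t)|+K(t)+K(t+H\delta).
\end{equation}
The difference on the right is $D^*(\om_t)$ for a prime sum $D$ with
\[
|b(n)|\le\frac{\Lam(n)\min\{2,H\delta\log n\}}{\sqrt n(\log n)^2}.
\]
We split the sum over primes at $\log p=1/(H\delta)$, and use $\min\{1,x\}\le\sqrt x$ for the higher powers. This gives
\[
\frac{\Delta(D)}\delta\ll\Bigl(\frac1\delta\sum_p\frac{\min\{1,H\delta\log p\}^2}{p\log p}\Bigr)^{1/2}
+\sqrt{H\delta}\sum_{p\le X}\frac{\sqrt{\log p}}p\ll\sqrt H .
\]
By \eqref{tb} and Chebyshev's inequality, \eqref{nozero} holds on a set of $\mu$-measure $O(1/H)$.
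This is at most $1/8$ for a large absolute $H$.
\end{proof}

From now on $H$, $M$ and $\G$ are as in Lemma \ref{good}. We turn to the construction of $g$. Put
\[
u_p=\log\log p,\qquad\B_j=\{p\mid j<u_p\le j+1\}.
\]
With respect to $d\om$, each block $\B_j$ contributes a variance of order one to $P$.
The next lemma removes most of this variance, at a cost in energy which decreases geometrically as we move away from the largest primes.
The principle that smaller primes can be controlled with higher precision is familiar from \cite{Ha,ABR}.

\begin{lemma}\label{block}
There is an absolute positive integer $j_0$ with the following property.
Let $j\ge j_0$ and $1\le k\le j$ be integers with $e^{j+1}\le\log X$, and let $w\in\CC$, $|w|\le1$.
Then there is a smooth function $g_j$ of $(\om(p))_{p\in\B_j}$ with $\|g_j\|=1$ and $\E(g_j)\ll k^{48}e^j$, such that
\begin{equation}\label{b1}
\Bigl\|\Bigl(\sum_{p\in\B_j}F(u_p)\frac{\om(p)}{\sqrt p}-w\int_j^{j+1}F(u)\,du\Bigr)g_j\Bigr\|
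\ll\frac1{k^2}\max_{[j,j+1]}\bigl(|F|+|F'|\bigr)
\end{equation}
for every $F\in C^1([j,j+1])$, and
\begin{equation}\label{b2}
\Bigl\|\Bigl(\sum_{p\in\B_j}\sum_{\nu\ge2}b(p^\nu)\om(p^\nu)\Bigr)g_j\Bigr\|\ll e^{-2j}
\end{equation}
whenever $|b(n)|\le n^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\ell=k^{-12}$, and divide $(j,j+1]$ into $1/\ell$ intervals of length $\ell$.
Let $Q$ be one of them, let $B=\{p\mid u_p\in Q\}$, and put $S=\sum_{p\in B}\om(p)/\sqrt p$.
By Mertens' theorem, $v=\sum_{p\in B}1/p=\ell+O(e^{-j})$. Since $\ell\ge j^{-12}$, we have $v\asymp\ell$ if $j_0$ is large.

By the Berry--Esseen theorem in $\RR^2$ (see \cite{Be}), the measure of the set on which $S$ lies in a given disc differs
from the integral of $(\pi v)^{-1}e^{-|\xi|^2/v}$ over that disc by
\[
O\Bigl(v^{-3/2}\sum_{p\in B}p^{-3/2}\Bigr)=O\bigl(j^6\exp(-e^j/2)\bigr).
\]
For the disc $|\xi-w\ell|\le\ell^{7/6}/2$ this integral is $\gg\ell^{4/3}\ge j^{-16}$.
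So, if $j_0$ is large, $S$ lies in this disc on a set of measure $\gg\ell^{4/3}$.
Fix a smooth function $\chi:\CC\to[0,1]$ which equals $1$ on $|\xi|\le1/2$ and vanishes on $|\xi|\ge1$. Put
\[
g_Q=c_Q\,\chi\bigl(\ell^{-7/6}(S-w\ell)\bigr),
\]
where $c_Q>0$ is determined by $\|g_Q\|=1$. Then $c_Q\ll\ell^{-2/3}$.
Hence $|\partial_pg_Q|\ll\ell^{-2}p^{-1/2}$ for $p\in B$, and $\E(g_Q)\ll e^j\ell^{-3}$.
Let $g_j$ be the product of all the $g_Q$. Then $\|g_j\|=1$ and $\E(g_j)\ll e^j\ell^{-4}=k^{48}e^j$.

Let $D_p$ ($p\in B$) be functions of $\om(p)$ of mean zero, with $|D_p|\le\beta_p$.
By independence, $\int|\sum D_p|^4d\om\ll(\sum\beta_p^2)^2$. Also $\int g_Q^4\,d\om\le c_Q^2$. So H\"older's inequality gives
\begin{equation}\label{hold}
\Bigl\|g_Q\sum_{p\in B}D_p\Bigr\|\ll\ell^{-1/3}\Bigl(\sum_{p\in B}\beta_p^2\Bigr)^{1/2}.
\end{equation}
To prove \eqref{b1}, suppose that $|F|+|F'|\le1$, and let $F_Q$ be the mean of $F$ on $Q$. Then
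\[
\sum_{p\in B}F(u_p)\frac{\om(p)}{\sqrt p}-w\int_QF(u)\,du
=F_Q(S-w\ell)+\sum_{p\in B}(F(u_p)-F_Q)\frac{\om(p)}{\sqrt p}.
\]
The first term is at most $\ell^{7/6}$ in absolute value on the support of $g_Q$.
By \eqref{hold}, the product of the second term and $g_Q$ has norm $\ll\ell^{-1/3}\cdot\ell\cdot\ell^{1/2}=\ell^{7/6}$.
Summing over $Q$, we obtain $O(\ell^{1/6})=O(k^{-2})$, as required.
For \eqref{b2} we apply \eqref{hold} with $\beta_p\ll1/p$ and sum over $Q$.
The result is $\ll\ell^{-4/3}\exp(-e^j/2)\ll e^{-2j}$.
\end{proof}

We shall apply Lemma \ref{block} for $j_0\le j<J$ with $k=k_j$, where
\[
J=\lfloor\log\log X\rfloor-J_0,\qquad k_j=\min\{j,J-j\}.
\]
We have $\sum_{j<J}(J-j)^{48}e^j\ll e^J$. So we can fix the absolute integer $J_0\ge0$ in such a way that, for any choice of the numbers $w$,
\begin{equation}\label{budget}
\sum_{j_0\le j<J}\E(g_j)\le\frac12\log X,\qquad\sum_{j_0\le j<J}k_j^{-2}\ll1,\qquad
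\sum_{\substack{p\le X^2\\u_p>J}}\frac1p\ll1 .
\end{equation}
Note that $\Lam_X(p)=\log p$ when $u_p\le J$.

For \eqref{m3} we also need a standard lemma of Bohr's type. For $l\ge0$, put
\[
\Theta_l(x,\om)=i^l\sum_{p\le x}\sum_{\nu\ge1}\frac{\om(p)^\nu}{\nu p^{\nu/2}(\nu\log p)^l}.
\]

\begin{lemma}\label{bohr}
Let $w\in\CC^m$ and $\e>0$. For every sufficiently large $x$ there are numbers $\om_0(p)$ of modulus one
such that $|\Theta_l(x,\om_0)-w_l|<\e$ for $1\le l\le m$.
\end{lemma}

\begin{proof}
Put $\mathbf v_p=(i^lp^{-1/2}(\log p)^{-l})_{1\le l\le m}$.
Choose $x_0$ so large that $2m|\mathbf v_p|<\e/2$ for $p>x_0$, and that, for $1\le l\le m$,
the terms with $p>x_0$ and $\nu\ge2$ have total absolute value less than $\e/2$.
Put $\om_0(p)=1$ for $p\le x_0$, and let $w'$ be $w$ minus the contribution of these primes.
For each nonzero $\xi\in\CC^m$ the series $\sum_p|\langle\mathbf v_p,\xi\rangle|$ diverges.
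Hence the convex set of all finite sums $\sum_{p>x_0}c_p\mathbf v_p$ with $|c_p|\le1$ lies in no half-space, and so it is $\CC^m$.
Thus, for large $x$, the set of solutions of $\sum_{x_0<p\le x}c_p\mathbf v_p=w'$ with $|c_p|\le1$ is nonempty, compact and convex.
At an extreme point at most $m$ of the $c_p$ satisfy $|c_p|<1$, because any $m+1$ of the $\mathbf v_p$ are linearly dependent.
We replace these $c_p$ by $1$, and put $\om_0(p)=c_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the part of a prime sum belonging to a set of primes, we mean the terms $n=p^\nu$ with $p$ in that set.

\emph{Step 1: the choice of $g$.}
Let $j_1=\lceil\log\log\log T\rceil$. The primes of $\B_{j_1}$ satisfy $p>\log T$ and $\log p\asymp\log\log T$,
and $W=\sum_{p\in\B_{j_1}}p^{-2\s_1}\asymp1$.
For these primes $|z|p^{-\s_1}/W\le1/2$, so there are complex numbers $r_p$ with
\[
\frac{r_p}{1+|r_p|^2}=\frac{z}{Wp^{\s_1}},\qquad|r_p|\ll\frac{|z|}{\sqrt p}.
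\]
Put
\[
f_z(\om)=\prod_{p\in\B_{j_1}}\frac{1+r_p\overline{\om(p)}}{\sqrt{1+|r_p|^2}} .
\]
Then $\|f_z\|=1$ and $\E(f_z)\le\sum|r_p|^2\log p\ll|z|^2\log\log T$. So $\E(f_z)\le\frac12\log X$ if $c$ is small.
With respect to $|f_z|^2d\om$ the $\om(p)$ are independent, $\om(p)$ has mean $r_p/(1+|r_p|^2)$, and $\om(p)^\nu$ has mean zero for $\nu\ge2$.
Hence the part of $P$ belonging to $\B_{j_1}$ has mean $z$ and variance $O(1)$.

For $j_0\le j<J$, $j\ne j_1$, take $g_j$ from Lemma \ref{block} with $k=k_j$ and $w=0$. Let $g$ be the product of $f_z$ and these $g_j$.
By \eqref{budget}, $\E(g)\le\log X$.
By \eqref{b1} with $F(u)=\exp(-\delta e^u)$ and by \eqref{b2}, the part of $P$ belonging to such a block $\B_j$
contributes $O(k_j^{-2}+e^{-2j})$ to $\|(P-z)g\|$.
The function $g$ does not depend on the primes with $u_p\le j_0$ or $u_p>J$, and the sum of their reciprocals is bounded.
So they contribute $O(1)$ by orthogonality. Thus
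\begin{equation}\label{eigen}
\|(P-z)g\|\ll1 .
\end{equation}
By \eqref{ta}, $\|P-z\|_\mu\ll1$. By Chebyshev's inequality, $P(\om_t)=z+O(1)$ outside a set of $\mu$-measure at most $1/4$.
By Lemma \ref{good}, there is $t_0\in\G$ with $P(\om_{t_0})=z+O(1)$.

\emph{Step 2: the interval $I$.}
We apply Lemma \ref{local} at $t_0$. Since $K(t_0)\le M$, we have $\#\Z\le N$ with an absolute integer $N\ge1$.
So there is $t_1\in[t_0-\delta,t_0]$ whose distance from every ordinate is at least $\delta/(4N)$.
Lemma \ref{local} gives $\log\zeta(1/2+it_1)=z+O(1)$.

Let $\gamma$ be the least ordinate greater than $t_1$, and let $I=[t_1,\gamma)$. As $t_0\in\G$, we have $\gamma\le t_0+H\delta$.
For $s=1/2+it$ with $t\in I$, each $\Im\log((s-\rho)/\delta)$ is constant, and $E'(s)\ll1/\delta$.
So $\Im\log\zeta(1/2+it)$ has a limit $y$ as $t\uparrow\gamma$, and
\[
|\Im\log\zeta(\tfrac12+it)-y|\ll(\gamma-t)/\delta\ll1\qquad(t\in I).
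\]
Taking $t=t_1$, we obtain \eqref{m1}.
Every ordinate is at distance at least $\min\{\gamma-t,\delta/(4N)\}\gg\gamma-t$ from $t\in I$.
Hence the real part of the formula in Lemma \ref{local} shows that
\[
|\zeta(\tfrac12+it)e^{-z}|\gg\bigl((\gamma-t)/\delta\bigr)^N .
\]
The last two estimates give \eqref{m2}, provided that $c\le1/N$.

\emph{Step 3: the iterated integrals.}
Now let $z$, $m$, $w$ and $0<\e<1$ be fixed, and let $T\to\infty$.
It suffices to prove \eqref{m3} with $O_m(\e)$ in place of $\e$. For $1\le l\le m$ we define the prime sum
\[
P_l(\om)=\frac{i^l}{(l-1)!}\int_\delta^\infty a^{l-1}P(\tfrac12+a,\om)\,da
=\sum_n\frac{\Lam_X(n)}{\sqrt n\log n}G_l(\log n)\om(n),
\]
where $G_l(\lambda)=\frac{i^l}{(l-1)!}\int_\delta^\infty a^{l-1}e^{-a\lambda}da$.
We have $|G_l(\lambda)|\le\lambda^{-l}$ and $|\lambda G_l'(\lambda)|\le l\lambda^{-l}$, and $G_l(\lambda)\to i^l\lambda^{-l}$ for fixed $\lambda$.
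In particular, $\Delta(P_l)=o(1)$.

Fix an integer $j_2\ge j_0$ so large that $e^{-j_2}<\e$ and that Lemma \ref{bohr} applies with $x=\exp(e^{j_2})$.
Fix a smooth function $g_0$ of $(\om(p))_{p\le x}$, of norm one, on whose support
$|\Theta_l(x,\om)-\Theta_l(x,\om_0)|<\e$ for $0\le l\le m$.
With $z'=z-\Theta_0(x,\om_0)$, we now take
\[
g=g_0f_{z'}\prod_{j_2\le j<J,\ j\ne j_1}g_j .
\]
Neither $g_0$ nor $z'$ depends on $T$, so $\E(g)\le\log X$ for large $T$.
The parts of $P$ and $P_l$ belonging to the primes $p\le x$ converge uniformly to $\Theta_0(x,\om)$ and $\Theta_l(x,\om)$.
Hence \eqref{eigen} still holds with an absolute constant.

For $P_l$, the block $\B_j$, $j\ne j_1$, contributes $O_m(e^{-j})$, by \eqref{b1} with $F(u)=G_l(e^u)$ and by \eqref{b2}.
The block $\B_{j_1}$ contributes $O((1+|z'|)/\log\log T)$, and the primes with $u_p>J$ contribute $O(e^{-J})$.
Therefore $\|(P_l-w_l)g\|\ll_m\e$, and so $\|P_l-w_l\|_\mu\ll_m\e$ for large $T$.
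After removing a further set of $\mu$-measure at most $1/4$, we find $t_0\in\G$ with
\[
P(\om_{t_0})=z+O(1),\qquad P_l(\om_{t_0})=w_l+O_m(\e)\quad(1\le l\le m).
\]
Step 2 gives an interval $I\subset[t_0-H\delta,t_0+H\delta]$ with \eqref{m1} and \eqref{m2}.

In \eqref{eta} at $t=t_0$, the range $a\le\delta$ contributes $O(\delta(1+|z|))$ by Lemma \ref{local}.
The range $a\ge\delta$ contributes $P_l(\om_{t_0})+O(\delta)$ by \eqref{sel2}.
Thus $\eta_l(1/2+it_0)=w_l+O_m(\e)$.
Lemma \ref{local} also gives
\[
\int_{t_0-H\delta}^{t_0+H\delta}|\log\zeta(\tfrac12+it)|\,dt\ll\delta(1+|z|).
\]
So $\eta_1(1/2+it)$ varies by $o(1)$ for $|t-t_0|\le H\delta$. By induction, the same is true for $\eta_2,\dots,\eta_m$.
This proves \eqref{m3}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{powers}}}

We combine Corollary \ref{lines} with a lemma on the dilations of a set with bounded gaps.
Results of this type go back to Kahane \cite{Ka} and Amice \cite{Am}.

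\begin{lemma}\label{dil}
Let $C\ge1$, and let $Y\subset\RR$ meet every closed interval of length $2C$. Let $A$ be an open interval of length $\e\le1$.
Then any interval of length one contains only $O_C(\e^{-3})$ numbers $\kappa$ such that $\kappa Y$ is disjoint from $A+2\pi\ZZ$.
\end{lemma}

\begin{proof}
Let $\kappa_1,\dots,\kappa_q$ be distinct such numbers in an interval of length one.
Take an integer $N$ so large that they are more than $1/N$ apart.
Choose $y_n\in Y\cap[4Cn,4Cn+2C]$, and put $V(\alpha)=\sum_{n\le N}e^{i\alpha y_n}$.
The $y_n$ are at least $2$ apart and are $O_C(N)$.
So, by \cite{MV}, we have $\int|V|^2\ll LN$ and $\int|V'|^2\ll_CLN^3$ over any interval of length $L\ge1$. We also have
\[
|V(\alpha)|^2\le\int_\alpha^{\alpha+1/N}\bigl(N|V|^2+2|VV'|\bigr).
\]
For an integer $k\ne0$, the points $k\kappa_i$ are more than $1/N$ apart and lie in an interval of length $|k|$. Hence
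\begin{equation}\label{ls}
\sum_{i\le q}|V(k\kappa_i)|^2\ll_C|k|N^2 .
\end{equation}
Let $f$ be a smooth $2\pi$-periodic function supported in $A+2\pi\ZZ$, with $\hat f(0)=1$ and $\hat f(k)\ll(1+\e|k|)^{-3}$.
For each $i$ we have
\[
0=\sum_{n\le N}f(\kappa_iy_n)=N+\sum_{k\ne0}\hat f(k)V(k\kappa_i).
\]
By the Cauchy--Schwarz inequality, $N^2\ll\e^{-1}\sum_{k\ne0}|\hat f(k)||V(k\kappa_i)|^2$.
We sum over $i$ and use \eqref{ls}. This gives $q\ll_C\e^{-1}\sum_k|k\hat f(k)|\ll\e^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Let $U\subset\CC^{m+1}$ be open and nonempty.
There are $x\in\RR$, $w\in\CC^m$ and an open interval $A$ of length at most one such that $(e^{x+i\theta},w)\in U$ for all $\theta\in A$.
Suppose that $\kappa\ne0$, and that $\kappa y\in A+2\pi\ZZ$ for some $y\in Y(w)$.
By the definition of $Y(w)$, the point $(x/\kappa+iy,w)$ is a limit of values of $(\log\zeta,\eta_1,\dots,\eta_m)$ on the critical line.
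So $(e^{x+i\kappa y},w)\in U$ lies in the closure of the set \eqref{joint}, and this set meets $U$.
By Corollary \ref{lines} and Lemma \ref{dil}, this argument applies to all but $O_U(1)$ numbers $\kappa$ in any interval of length one.

In particular, only countably many $\kappa$ are exceptional for a given $U$.
We let $\mathscr K$ be the union of these exceptional sets, over all $m\ge0$ and all $U$ in a countable base of $\CC^{m+1}$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{path}}}

Here we use Lemma \ref{block} to prescribe the increment of $\log\zeta$ on every scale.

\begin{proof}[Proof of Theorem \ref{path}]
For $j_0\le j<J$, take $g_j$ from Lemma \ref{block} with $k=k_j$ and $w=w_j=\phi(j+1)-\phi(j)$.
Put $g=\prod_jg_j$. By \eqref{budget}, Proposition \ref{transfer} gives a measure $\mu$. For $\delta\le a\le1$, put
\[
\Phi(a)=\sum_{j_0\le j<J}w_j\int_j^{j+1}\exp(-ae^u)\,du .
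\]
The integral is $1+O(ae^j)$ if $ae^j\le1$, and it is $O(\exp(-ae^j))$ otherwise. Since $J=\log(1/\delta)+O(1)$, it follows that
\begin{equation}\label{Phi}
\Phi(a)=\phi(\log(1/a))+O(1).
\end{equation}

Consider the prime sums
\[
D_a(\om)=\frac{\partial}{\partial a}\bigl(P(\tfrac12+a,\om)-\Phi(a)\bigr)
=-\Phi'(a)-\sum_n\frac{\Lam_X(n)}{n^{1/2+a}}\om(n).
\]
On $\B_j$ we apply \eqref{b1} with $F(u)=-e^u\exp(-ae^u)$, and \eqref{b2}. For the other primes we use orthogonality. This gives
\[
\|D_ag\|\ll1+\sum_{j_0\le j<J}\frac{e^j(1+ae^j)\exp(-ae^j)}{k_j^2}+(\log X)\exp(-ae^J).
\]
Since $e^J\gg\log X$, we obtain $\int_\delta^1\|D_ag\|\,da\ll1$ from \eqref{budget}. Moreover,
\[
\Delta(D_a)\ll\Bigl(\delta\sum_p\frac{(\log p)^3}{p^{1+2a}}\Bigr)^{1/2}+\delta\sum_p\frac{(\log p)^2}{p^{1+2a}}
\ll\frac{\delta^{1/2}}{a^{3/2}}+\frac\delta{a^2},
\]
so that $\int_\delta^1\Delta(D_a)\,da\ll1$. By \eqref{ta} and \eqref{tb},
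\[
\int\int_\delta^1\bigl(|D_a(\om_t)|+\delta|D_a^*(\om_t)|\bigr)\,da\,d\mu(t)\ll1 .
\]
By Lemma \ref{good}, there is $t_0\in\G$ at which the inner integral is $O(1)$.

We have $P(3/2,\om)-\Phi(1)\ll1$. So the bound for $\int|D_a(\om_{t_0})|\,da$, together with \eqref{sel2} and \eqref{Phi}, shows that
\begin{equation}\label{right}
\log\zeta(\s+it_0)=P(\s,\om_{t_0})+O(1)=\phi(u_T(\s))+O(1)\qquad(\s_1\le\s\le3/2).
\end{equation}
Next, $-D_a^*$ is the second derivative of $P(1/2+a,\om)$ with respect to $a$.
So the bound for $\int|D_a^*(\om_{t_0})|\,da$ and \eqref{sel} give $(\zeta'/\zeta)(\s+it_0)\ll1/\delta$ for $\s_1\le\s\le3/2$.
By \eqref{had} and \eqref{zeros}, the same bound holds at $\s+it$ when $|t-t_0|\le\delta$.

As in Step 2 of the proof of Theorem \ref{main}, choose $t_1\in[t_0-\delta,t_0]$ at distance $\gg\delta$ from every ordinate.
By the bound just proved, $\log\zeta(\s+it_1)=\log\zeta(\s+it_0)+O(1)$ for $\s_1\le\s\le3/2$.
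For $1/2\le\s\le\s_1$, Lemma \ref{local} gives $\log\zeta(\s+it_1)=P(\om_{t_0})+O(1)$, and we have $u_T(\s)=u_T(\s_1)+O(1)$.
In view of \eqref{right}, the theorem holds with $t=t_1$. Its last assertion is the case $\phi=0$.
\end{proof}

\end{document}
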